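\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Fibrations with Isolated Singularities over Projective Spaces of Large Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

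\begin{abstract}
Hartshorne's conjecture predicts that smooth subvarieties of small codimension in projective space are complete intersections. We prove an analogue for fibrations. Suppose that a smooth projective variety $X$ maps onto $\pp^n$, that the fibers are irreducible of positive dimension with isolated singularities, and that the smooth fibers are not uniruled. If $n$ is large in terms of one smooth polarized fiber, then either $X$ is a product, or the complement of a relatively ample divisor in $X$ is a complete intersection in a sum of line bundles over $\pp^n$. No bound is imposed on the degree of $X$ or of the discriminant. For curves of genus $g \geq 2$, it suffices that $n \geq 3g$.
\end{abstract}

\maketitle

\section{Introduction}

In 1974, Hartshorne \cite{H} conjectured that smooth subvarieties of small codimension in $\pp^n$ are complete intersections, and that rank $2$ vector bundles on $\pp^n$ split for $n \geq 7$. These conjectures express a broader expectation: when $n$ is large, anything small attached to $\pp^n$ should be given by homogeneous polynomials in the evident way. We recall some results in this direction.

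\begin{itemize}[leftmargin=85pt]
\item[(Bundles)] Barth--Van de Ven \cite{BV} showed that a rank $2$ bundle splits if it extends to projective spaces of arbitrarily large dimension.
\item[(Subvarieties)] Bertram--Ein--Lazarsfeld \cite{BEL} gave an effective range in which a smooth variety whose degree is small compared to its dimension is a complete intersection.
\item[(Covers)] Gaffney--Lazarsfeld \cite{GL} showed that covers of $\pp^n$ of small degree have points of total ramification. Lazarsfeld \cite{L} proved a Barth type theorem for covers, and showed that smooth triple covers of $\pp^n$ embed in a line bundle when $n \geq 4$.
\end{itemize}

Less is known about morphisms $X \to \pp^n$ with positive-dimensional fibers. By Viehweg--Zuo \cite{VZ}, a non-isotrivial family of canonically polarized manifolds over a line must acquire singular fibers. Markushevich \cite{M} and Sawon \cite{S} studied the families of genus $g$ curves over $\pp^g$ whose compactified Jacobians are Lagrangian fibrations. The expectation above leads to the following question: \emph{if $n$ is large compared to the fibers, must $X$ be a weighted complete intersection?} We have not found this question stated in print, and we know of no earlier structure theorem of this kind for fibers of arbitrary dimension. The difficulty is that fixing the fibers does not bound the degree of $X$, so results that require a degree bound do not apply.

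In this paper, we answer the question when the fibers have isolated singularities and the smooth ones are not uniruled. By a \emph{fibration with isolated singularities} we mean a surjective morphism $f: X \to \pp^n$ with connected fibers, where $X$ is a smooth projective variety of dimension $n+m$ with $m \geq 1$, such that each fiber contains only finitely many critical points of $f$. When $m = 1$, we also require the fibers to be irreducible; this is automatic when $m \geq 2$. Given an $f$-ample line bundle $L$ and a point $b \in \pp^n$, let
\[
\Lambda_b := \{ b' \in \pp^n : (X_{b'}, L_{b'}) \cong (X_b, L_b) \}.
\]
We measure the size of the fibers by the two numbers
\[
v := n - \dim \Lambda_b \quad \text{($b$ general)} \qquad \text{and} \qquad \alpha := \max_{b \in \pp^n} \dim \Aut(X_b, L_b).
\]
Thus $v$ is the number of moduli of the family.

\begin{thm} \label{main}
Let $f: X \to \pp^n$ be a fibration with isolated singularities whose smooth fibers are not uniruled, and let $L$ be $f$-ample. Suppose that
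\[
n \geq v + \alpha + 2.
\]
Then $f_*L^k$ is a sum of line bundles for all $k \gg 0$, and one of the following holds.
\begin{enumerate}
\item $X$ is isomorphic over $\pp^n$ to a product $F \times \pp^n$.
\item There is an effective $f$-ample divisor $D \subset X$, containing no fiber, such that $X \smallsetminus D$ is isomorphic over $\pp^n$ to a complete intersection
\[
\Phi_1(x,y) = \cdots = \Phi_c(x,y) = 0
\]
in the total space of $\O(a_1) \oplus \cdots \oplus \O(a_{m+c})$. Here the $a_i$ are positive, and the polynomials $\Phi_j \in \cc[x_0, \ldots, x_n, y_1, \ldots, y_{m+c}]$ are homogeneous for $\deg x_i = 1$ and $\deg y_i = a_i$. The equations $\Phi_j(0,y) = 0$ define a weighted cone with an isolated singularity, which is isomorphic to one of the fibers of $X \smallsetminus D$.
\end{enumerate}
\end{thm}

In case (2), $X$ is birational to a complete intersection in $\pp(1^{n+1}, a_1, \ldots, a_{m+c})$. Conversely, every irreducible weighted homogeneous isolated complete intersection singularity gives rise to fibrations of this shape for all $n$ (Example \ref{converse}).

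Although $\alpha$ is defined using the singular fibers, the hypothesis on $n$ can be expressed in terms of a single smooth fiber.

\begin{thm} \label{fixed}
Let $F$ be a smooth projective variety of dimension $m \geq 1$ that is not uniruled, and let $L_F$ be an ample line bundle on $F$ of degree $d = c_1(L_F)^m$. Choose $j \geq 1$ such that $h^0(F, L_F^j) \geq j^{m-1}d + m$. Suppose that
\[
n \geq h^1(F, T_F) + h^1(F, \O_F) + (j^m d + m)^2 + 1.
\]
Then the conclusion of Theorem \ref{main} holds for every polarized fibration with isolated singularities over $\pp^n$ having $(F, L_F)$ as a fiber. If such a fibration is not a product and $m \geq 2$, then $F$ is simply connected and $H^0(F, \Omega_F^p) = 0$ for $0 < p < m$.
\end{thm}

For example, the fibration must be a product if $F$ is an Enriques surface, an irregular variety of dimension at least $2$, or a hyperk\"ahler manifold of dimension at least $4$. For curves, we obtain a bound that is linear in the genus.

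\begin{thm} \label{curves}
Let $X$ be a smooth projective variety and let $f: X \to \pp^n$ be a morphism whose fibers are integral curves of arithmetic genus $g \geq 2$. Suppose that $n \geq 3g$ and that $f$ is not a product. Then $f$ has a section $\sigma$ whose complement is a complete intersection as in Theorem \ref{main}(2). The Weierstrass semigroup $\Gamma$ of $(X_b, \sigma(b))$ is independent of $b$, and $\cc[\Gamma]$ is a complete intersection. In particular, $(2g-2)\sigma(b)$ is a canonical divisor on every smooth fiber.
\end{thm}

\begin{rem}
We do not know the optimal bound in Theorem \ref{curves}, but it is at least $g+1$ when $g \geq 3$. Indeed, let $Y$ be a K3 surface whose Picard group is generated by a curve $C$ of genus $g$. The universal curve over $|C| = \pp^g$ has smooth total space and integral fibers. It has no section, because every map $\pp^g \to Y$ is constant and $|C|$ has no base points.
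\end{rem}

\begin{rem} \label{border}
Our results do not prove Hartshorne's conjecture. In fact, the two main hypotheses of Theorem \ref{main} are what separate it from that conjecture. If uniruled fibers were allowed, then applying the theorem to $\pp^1$-bundles would show that rank $2$ bundles on $\pp^n$ split for $n \gg 0$. The same would follow if the fibers were allowed to be singular along curves (Example \ref{rank2}).
\end{rem}

\subsection{Overview of the proof}
We stratify $\pp^n$ by the isomorphism type of the fibers and recover the whole family from its deepest stratum.

\subsection*{(1) The fibers have few automorphisms}
A singular fiber may be uniruled, but its smooth locus is not covered by complete rational curves. In Section \ref{autsec}, we deduce that the identity component of its polarized automorphism group is solvable of rank at most $1$.

\subsection*{(2) Line bundles on the deepest stratum}
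The bound on $n$ provides a complete surface over which all fibers are isomorphic to one variety $X_0$. Over a cover of this surface, each $f_*L^k$ is filtered by line bundles associated to characters. Rationally, these characters are spanned by two classes that are defined on all of $\pp^n$, namely $c_1(f_*L)$ and the discriminant (Lemma \ref{chars}). The same technique, of expressing the characters attached to a stratum through restrictions of global classes, is used by Canning--Larson \cite[Section 4.2]{CL} for strata of Hurwitz spaces.

\subsection*{(3) From the stratum to the whole base}
Comparing this filtration with the Bogomolov inequality, we find that $f_*L^k$ splits on $\pp^n$ (Proposition \ref{criterion}). The splitting type is the list of weights of a one-parameter group of automorphisms of $X_0$ (Proposition \ref{weights}).

\subsection*{(4) The equations}
It follows that the family extends equivariantly over the vertex of the affine cone over $\pp^n$, with central fiber $X_0$. In Section \ref{eqsec}, we show that unless the family is a product, $X_0$ compactifies a weighted cone. We then lift the equations of this cone. The resulting families are deformations of negative weight in the sense of Pinkham \cite{P}.

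\subsection{Notation and conventions}
We work over $\cc$. Numerical equivalence is denoted by $\equiv$, and projective bundles parametrize rank $1$ quotients. We write $\Aut(X_b, L_b)$ for the group of automorphisms of $X_b$ that preserve the isomorphism class of $L_b$. Uniruledness is invariant in smooth projective families \cite[IV.1]{K}, so if one smooth fiber of $f$ is not uniruled, then none is.

\section{Automorphisms of the Fibers} \label{autsec}

Let $f: X \to \pp^n$ be a fibration with isolated singularities whose smooth fibers are not uniruled. Every component of a fiber has dimension at least $m \geq 1$, and each fiber is smooth of dimension $m$ away from a finite set. Hence $f$ is flat, and its fibers are reduced local complete intersections. When $m \geq 2$, they are normal and connected. In all cases, then, the fibers are integral.

Replacing $L$ by a power can only enlarge the sets $\Lambda_b$, so it does not increase $v$. It does not change the identity component of $\Aut(X_b, L_b)$, because the $k$-torsion of $\Pic(X_b)$ is discrete. Until the end of Section \ref{eqsec}, we therefore replace $L$ by an arbitrary sufficiently high power. Then $L$ is relatively very ample, the sheaves
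\[
E_k := f_*L^k \qquad (k \geq 0)
\]
are vector bundles whose formation commutes with base change, and the maps $\Sym^k E_1 \to E_k$ are surjective.

\begin{lem} \label{nofree}
For every $b \in \pp^n$, a very general point of $X_b$ lies on no complete rational curve contained in the smooth locus of $X_b$.
\end{lem}
\begin{proof}
A rational curve through a very general point of a smooth variety is free \cite[II.3]{K}. Since $f$ is smooth along such a curve, the relative space of maps $\mathrm{Hom}(\pp^1, X/\pp^n)$ is smooth over $\pp^n$ at the corresponding point. Thus the curve deforms to a free rational curve in a general fiber, which is then uniruled.
\end{proof}

We will apply this lemma to orbit closures. Set $V = H^0(X_b, L_b)$, and suppose that $\Gm$ acts linearly on $V$ with at least two weights, preserving $X_b \subset \pp V$. Let $V^+$ and $V^-$ be the subspaces of largest and smallest weight, and use a basis of weight vectors as coordinates. All coordinates of a general point $p \in X_b$ are nonzero. The closure of its orbit is the rational curve
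\begin{equation} \label{ends}
\Gm \cdot p \ \cup \ \{p^+, p^-\},
\end{equation}
where $p^{\pm}$ is obtained from $p$ by setting the coordinates outside $V^{\pm}$ equal to zero. By Lemma \ref{nofree}, if $p$ is very general, then $p^+$ or $p^-$ is a singular point of $X_b$.

\begin{lem} \label{solvable}
For every $b$, the identity component $H$ of $\Aut(X_b, L_b)$ is solvable, and its maximal tori have dimension at most $1$.
\end{lem}
\begin{proof}
The group $H$ is a closed connected subgroup of $\PGL(V)$. It fixes each of the finitely many singular points of $X_b$.

If $H$ is not solvable, then there is a homomorphism $\SL_2 \to H$ with finite kernel, and it lifts to an action of $\SL_2$ on $V$. The largest and smallest weights of the diagonal torus are both nonzero. A line fixed by $\SL_2$ has weight zero, so neither of the points $p^{\pm}$ in \eqref{ends} is fixed by $\SL_2$. Hence both are smooth points, a contradiction.

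Next, suppose that $H$ contains a two-dimensional torus $T$, and lift $T$ to $\GL(V)$. The convex hull of the weights of $T$ on $V^\vee$ is a two-dimensional polygon. Choose nonzero integral inner normal vectors $\nu_1, \ldots, \nu_r$ to its edges such that $\sum \nu_i = 0$, and view them as cocharacters of $T$. For distinct $c_1, \ldots, c_r \in \cc$ and a very general $p \in X_b$, define $\gamma: \pp^1 \to X_b$ by
\[
\gamma(t) = \nu_1(t - c_1) \cdots \nu_r(t - c_r) \cdot p.
\]
Because $\sum \nu_i = 0$, we have $\gamma(\infty) = p$. For $t \notin \{c_1, \ldots, c_r\}$, the point $\gamma(t)$ lies in $T \cdot p$, so it is a smooth point. The nonzero components of $\gamma(c_i)$ are exactly those whose weights lie on the $i$th edge. There are at least two such weights, so $\gamma(c_i)$ is not fixed by $T$ and is also a smooth point. This contradicts Lemma \ref{nofree}.
\end{proof}

\section{A Splitting Criterion} \label{splitsec}

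In this section, $S$ is a smooth connected projective surface and $\pi: S \to \pp^n$ is a morphism with two-dimensional image. The class $h := c_1(\pi^*\O(1))$ is nef and satisfies $h^2 > 0$. We identify $c_1$ and $\ch_2$ of sheaves on $\pp^n$ with rational numbers.

\begin{lem} \label{jets}
Let $W$ be a vector bundle on $\pp^n$. If $\pi^*W$ is an iterated extension of line bundles $M_i$ with $M_i \cdot h < 0$, then $H^0(\pp^n, W) = 0$.
\end{lem}
\begin{proof}
Suppose that $s$ is a nonzero section, and let $j$ be the smallest order of vanishing of $s$ at a point of $\pi(S)$. The $j$-jet of $s$ pulls back to a nonzero section of $\pi^*(\Sym^j \Omega_{\pp^n} \otimes W)$. Since $\Omega_{\pp^n}$ is a subbundle of $\O(-1)^{\oplus (n+1)}$, we obtain a nonzero section of $\pi^*(W(-j))$, and hence of some $M_i \otimes \pi^*\O(-j)$. This is impossible, as $h$ is nef and $(M_i - jh) \cdot h < 0$.
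\end{proof}

We need two facts about a torsion-free, slope semistable sheaf $\mathcal{Q}$ of rank $r$ and slope $\mu$ on $\pp^n$. The first is the Bogomolov inequality \cite[Theorem 7.3.1]{HL},
\begin{equation} \label{bog}
2\ch_2(\mathcal{Q}) \leq r\mu^2.
\end{equation}
The second describes the case of equality. If $\mathcal{Q}$ is reflexive and equality holds, then $\mathcal{Q}$ is locally free and its $\qq$-twist by $-\mu$ is nef \cite[Theorem IV.4.1]{N}. Its restriction to every line is therefore $\O(\mu)^{\oplus r}$, and in particular $\mu \in \zz$. A bundle that is trivial on all lines is trivial \cite[Theorem I.3.2.1]{OSS}, so
\begin{equation} \label{equality}
\mathcal{Q} \cong \O(\mu)^{\oplus r}.
\end{equation}

\begin{prop} \label{criterion}
Let $E$ be a vector bundle of rank $N$ on $\pp^n$. Suppose that $\pi^*E$ is an iterated extension of line bundles $M_i$ with $M_i \equiv w_i h$ for some $w_i \in \qq$. Then the $w_i$ are integers and $E \cong \O(w_1) \oplus \cdots \oplus \O(w_N)$.
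\end{prop}
\begin{proof}
Relabel so that $w_1 \geq \cdots \geq w_N$. Pulling back to $S$ shows that
\begin{equation} \label{chern}
c_1(E) = \sum w_i \qquad \text{and} \qquad 2\ch_2(E) = \sum w_i^2.
\end{equation}
A subsheaf of $E$ of rank $r$ and degree $e$ determines a nonzero section of $(\wedge^r E)(-e)$. By Lemma \ref{jets}, we must have $e \leq w_1 + \cdots + w_r$.

Let $\mathcal{Q}_1, \ldots, \mathcal{Q}_s$ be the graded pieces of the Harder--Narasimhan filtration of $E$. List their slopes as $\mu_1 \geq \cdots \geq \mu_N$, each repeated according to the rank, and set $\Delta_r = \sum_{i \leq r}(w_i - \mu_i)$. We have shown that $\Delta_r \geq 0$ whenever $\mu_r > \mu_{r+1}$, and that $\Delta_N = 0$. Summation by parts gives
\[
\sum w_i^2 - \sum \mu_i^2 = \sum (w_i - \mu_i)^2 + 2\sum_{r < N} (\mu_r - \mu_{r+1})\Delta_r \ \geq \ \sum (w_i - \mu_i)^2.
\]
On the other hand, \eqref{bog} and \eqref{chern} give
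\[
\sum w_i^2 = 2\sum_j \ch_2(\mathcal{Q}_j) \leq \sum \mu_i^2.
\]
Hence $w_i = \mu_i$ for all $i$, and equality holds in \eqref{bog} for each $\mathcal{Q}_j$.

The double dual $\mathcal{Q}_j^{\vee\vee}$ is also semistable, and $\ch_2(\mathcal{Q}_j^{\vee\vee}) - \ch_2(\mathcal{Q}_j)$ is the degree of the codimension $2$ cycle of $\mathcal{Q}_j^{\vee\vee}/\mathcal{Q}_j$. By \eqref{bog}, this degree is zero. Thus $\mathcal{Q}_j$ agrees with $\mathcal{Q}_j^{\vee\vee}$ outside a locus of codimension at least $3$, and $\mathcal{Q}_j^{\vee\vee}$ is described by \eqref{equality}. A general plane misses these loci, so the restriction of $E$ to it is an iterated extension of the line bundles $\O(w_i)$. Such extensions split on $\pp^2$. By Horrocks' theorem \cite[Theorem I.2.3.2]{OSS}, a bundle that splits on a plane splits on $\pp^n$.
\end{proof}

\section{The Deepest Stratum} \label{stratumsec}

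In this section and the next, we assume the hypotheses of Theorem \ref{main}. Choose a fiber $(X_0, L_0)$ with $\dim \Aut(X_0, L_0) = \alpha$, and let $Z \subset \pp^n$ be the set of points whose polarized fiber is isomorphic to it. Set
\[
V_k := H^0(X_0, L_0^k).
\]
Let $G' \subset \GL(V_1)$ be the stabilizer of $X_0 \subset \pp V_1$, and let $G$ be its identity component. The quotient $H$ of $G$ by the scalars is the identity component of $\Aut(X_0, L_0)$. By Lemma \ref{solvable}, the group $G$ is solvable.

\begin{lem} \label{closed}
The set $Z$ is closed of dimension at least $2$. There are a smooth connected projective surface $S$, a morphism $\pi: S \to Z$ with two-dimensional image, and a principal $G$-bundle $Q \to S$, such that the pullback of $(X, L)$ to $S$ is $Q \times^G (X_0, L_0)$.
\end{lem}
\begin{proof}
Let $N$ be the rank of $E_1$, and let $\mathrm{Fr} \to \pp^n$ be its frame bundle. There is a $\GL_N$-equivariant morphism $\varphi$ from $\mathrm{Fr}$ to the Hilbert scheme of $\pp^{N-1}$. A point $b \in \pp^n$ determines an orbit $O_b$ of dimension $N^2 - 1 - \dim \Aut(X_b, L_b)$, and $\varphi^{-1}(O_b)$ is the part of $\mathrm{Fr}$ lying over $\Lambda_b$. Therefore, the fibers of $\varphi$ over $O_b$ have dimension
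\[
\dim \Lambda_b + \dim \Aut(X_b, L_b) + 1.
\]
For general $b$, this is at least $n - v + 1$. As $\mathrm{Fr}$ is irreducible, the same lower bound holds for all $b$. Hence $\dim Z \geq n - v - \alpha \geq 2$.

The orbit $O$ of $X_0$ has minimal dimension among the orbits in the image of $\varphi$. The image therefore misses $\overline{O} \smallsetminus O$, so $\varphi^{-1}(O)$ is closed, and so is $Z$. Give $Z$ its reduced structure. The equivariant map $\mathrm{Fr}|_Z \to O \cong \GL_N/G'$ reduces the structure group to $G'$, and it identifies $(X, L)|_Z$ with the bundle associated to $(X_0, L_0)$. Now resolve an irreducible surface in $Z$, and pass to a connected finite \'etale cover on which the structure group reduces to $G$.
\end{proof}

As before, we write $h = c_1(\pi^*\O(1))$. Each character $\chi$ of $G$ defines a line bundle $M_\chi := Q \times^G \cc_\chi$ on $S$. The N\'eron--Severi group of $S$ may be large, but these line bundles lie on a single line in it.

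\begin{lem} \label{chars}
For every character $\chi$ of $G$, there is a number $w(\chi) \in \qq$ with $M_\chi \equiv w(\chi)h$.
\end{lem}
\begin{proof}
It suffices to check this on a set of characters that spans the character group over $\qq$. The character $\det V_1$ is nontrivial on the scalars, and its line bundle is $\pi^*\det E_1$. By Lemma \ref{solvable}, the character group of $H$ has rank at most $1$. If the rank is zero, we are done. Otherwise, we must find one nontrivial character of $H$ with the stated property.

In this case $H$ contains a copy of $\Gm$, so $X_0$ is singular by the discussion following \eqref{ends}. The critical locus of $f$ is thus nonempty. Being the locus where $T_X \to f^*T_{\pp^n}$ is not surjective, it has codimension at most $m+1$ in $X$. It is finite over $\pp^n$ and does not dominate $\pp^n$, so its image is a hypersurface. Consider the classes
\[
\tau := [\Omega_X] - [f^*\Omega_{\pp^n}] \in K^0(X) \qquad \text{and} \qquad \delta := f_*c_{m+1}(\tau) \in \Pic(\pp^n).
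\]
Since $f$ is flat and proper, the formation of $\delta$ commutes with base change. The preimage $X_\ell$ of a general line $\ell$ is smooth of dimension $m+1$, and $\tau$ restricts to $[\Omega_{X_\ell}] - [f^*\Omega_\ell]$. Hence
\[
\deg \delta = \int_{X_\ell} c_{m+1}(\Omega_{X_\ell} \otimes f^*T_\ell).
\]
The differential of $X_\ell \to \ell$ is a section of this bundle whose zero set is finite and nonempty. Thus $\deg \delta > 0$.

Using the embedding $X \subset \pp E_1$, we can also write
\[
\tau = [\Omega_{\pp E_1/\pp^n}|_X] - [N^\vee_{X/\pp E_1}].
\]
By flatness, both bundles on the right commute with base change. Over $S$, they are associated to the $H$-equivariant bundles $\Omega_{\pp V_1}|_{X_0}$ and $N^\vee_{X_0/\pp V_1}$ on $X_0$. Consequently, $\pi^*\delta$ is the characteristic class given by the equivariant push forward of $c_{m+1}(\tau|_{X_0})$ to a point. This push forward lies in $A^1_H(\mathrm{pt})$, which is the character group of $H$ \cite{EG}. We obtain a character $\chi$ of $H$ with $c_1(M_\chi) = (\deg \delta) h$. It is nontrivial because $\deg \delta > 0$.
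\end{proof}

Write $G = T \ltimes U$, with $T$ a torus and $U$ unipotent. The characters of $G$ are those of $T$, and $\chi \mapsto w(\chi)$ is additive. It is therefore given by a rational cocharacter $\lambda$ of $T$. From now on, \emph{weight} means weight with respect to $\lambda$. We write $V_k^{\geq w}$ for the sum of the weight spaces in $V_k$ of weight at least $w$. For a split bundle on $\pp^n$, we write $\Fil^w$ for the sum of the summands of degree at least $w$. This subbundle does not depend on the splitting.

\begin{prop} \label{weights}
The following hold.
\begin{enumerate}
\item The cocharacter $\lambda$ is integral, and $E_k \cong \bigoplus \O(w)$, where $w$ runs over the weights of $V_k$ with multiplicity.
\item For $b \in \pi(S)$, there is an isomorphism of graded algebras $\bigoplus_k E_k|_b \cong \bigoplus_k V_k$ that takes $\Fil^w E_k|_b$ to $V_k^{\geq w}$ for all $k$ and $w$.
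\end{enumerate}
\end{prop}
\begin{proof}
(1) We have $\pi^*E_k = Q \times^G V_k$. By the Lie--Kolchin theorem, this is an iterated extension of the line bundles $M_\chi$, where $\chi$ runs over the characters of $T$ in $V_k$. The splitting now follows from Lemma \ref{chars} and Proposition \ref{criterion}. In particular, the weights of the faithful representation $V_1$ are integers, so $\lambda$ is integral.

(2) Let $U^+ \subset U$ be the subgroup whose Lie algebra is the sum of the weight spaces of nonnegative weight, and set $G^+ = T \ltimes U^+$. We first show that $Q$ reduces to $G^+$. Choose a chain $U = U_0 \supset U_1 \supset \cdots \supset U_r = 1$ of normal subgroups of $G$ with one-dimensional quotients. The subgroups $G_i = G^+U_i$ interpolate between $G_0 = G$ and $G_r = G^+$. Suppose that $Q$ has been reduced to $G_i$, and let $\chi$ be the character by which $G$ acts on $U_i/U_{i+1}$.

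If $w(\chi) \geq 0$, then $G_{i+1} = G_i$. If $w(\chi) < 0$, then $G_i/G_{i+1} = U_i/U_{i+1}$ is an affine line, on which $U_i$ acts by translations and $G^+$ acts through $\chi$. The associated bundle of affine lines over $S$ is a torsor under $M_\chi$. Since $M_\chi^\vee$ is nef and big, Kawamata--Viehweg vanishing gives $H^1(S, M_\chi) = 0$. The torsor thus has a section, which is a reduction to $G_{i+1}$.

We obtain a reduction $Q^+$ to $G^+$. The group $G^+$ preserves $V_k^{\geq w}$, so we may form the subbundle
\[
W^w := Q^+ \times^{G^+} V_k^{\geq w} \subset \pi^*E_k.
\]
Both $W^w$ and $\pi^*\Fil^w E_k$ are iterated extensions of line bundles of class $w'h$ with $w' \geq w$. For both, the quotient is an iterated extension of line bundles of class $w''h$ with $w'' < w$. There are no nonzero maps from a line bundle of the first kind to one of the second kind. Hence each of the two subbundles is contained in the other. Any point of $Q^+$ lying over $b$ now gives the required isomorphism.
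\end{proof}

\section{The Equations} \label{eqsec}

Let $A = \cc[x_0, \ldots, x_n]$, with irrelevant ideal $(x)$, and set
\[
R := \bigoplus_{k \geq 0} R_k, \qquad R_k := \bigoplus_{i \in \zz} H^0(\pp^n, E_k(i)).
\]
We call $k$ the \emph{level} and $i$ the \emph{degree}. By Proposition \ref{weights}(1), each $R_k$ is a free $A$-module. A summand $\O(w)$ of $E_k$ contributes a basis element of degree $-w$.

\begin{lem} \label{central}
The filtration $\Fil$ is multiplicative, and there is an isomorphism of algebras $R/(x)R \cong \bigoplus_k V_k$ that preserves the level and takes degree $-w$ to weight $w$. Moreover, $R$ is generated over $A$ by $R_1$.
\end{lem}
\begin{proof}
Choose splittings of the $E_k$, and let $e_\beta$ be the corresponding basis of $R$, with $\deg e_\beta = -w_\beta$. Then
\begin{equation} \label{constants}
e_\beta e_{\beta'} = \sum_\gamma c_{\beta\beta'}^\gamma(x) \, e_\gamma, \qquad \deg c_{\beta\beta'}^\gamma = w_\gamma - w_\beta - w_{\beta'}.
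\end{equation}
Only terms with $w_\gamma \geq w_\beta + w_{\beta'}$ occur, so $\Fil$ is multiplicative. The algebra $\bigoplus_k E_k|_b$ is obtained by evaluating the structure constants at a vector representing $b$. Passing to its associated graded algebra discards the structure constants of positive degree, which has the same effect as setting $x = 0$. Thus the associated graded algebra is $R/(x)R$ for every $b$. Taking $b \in \pi(S)$, Proposition \ref{weights}(2) identifies it with $\bigoplus_k V_k$, graded by weight. This algebra is generated by $V_1$, so the last assertion follows from the graded Nakayama lemma applied to each $R_k$.
\end{proof}

If $V_1$ has only one weight $w$, then $V_k$ has only the weight $kw$. All structure constants in \eqref{constants} then have degree zero, so $R \cong A \otimes \bigoplus_k V_k$ and $X \cong X_0 \times \pp^n$. This is case (1) of Theorem \ref{main}.

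For the rest of this section, suppose that $V_1$ has at least two weights. Let $w^+ > w^-$ be the largest and smallest, with weight spaces $V^+$ and $V^-$. We know that one of the two ends of a very general orbit in $X_0$ is singular. The smoothness of $X$ determines which one.

\begin{lem} \label{section}
If $\dim V^- = 1$, then $f$ has a section $\sigma$ along which $\Fil^{w^- + 1}E_1$ vanishes. In all cases, $p^-$ is a smooth point of $X_0$ for general $p \in X_0$.
\end{lem}
\begin{proof}
If $\dim V^- \geq 2$, then the rational map $p \mapsto p^-$ is nonconstant, because $X_0$ spans $\pp V_1$. Its general value therefore avoids the finite singular set.

Suppose that $\dim V^- = 1$. Since $\bigoplus_k V_k$ is a domain generated by $V_1$, the smallest weight of $V_k$ is $kw^-$, and its weight space is $(V^-)^k$. By Lemma \ref{central}, the sum $\bigoplus_k \Fil^{kw^- + 1}E_k$ is an ideal in $\bigoplus_k E_k$, and the quotient is the symmetric algebra of $\O(w^-)$. Taking $\Proj$ gives the section $\sigma$. The identity $f \circ \sigma = \mathrm{id}$ shows that $df$ is surjective along $\sigma$. As $X$ is smooth, $\sigma(b)$ is a smooth point of $X_b$ for every $b$. For $b \in \pi(S)$, Proposition \ref{weights}(2) identifies $\sigma(b)$ with the point of $X_0$ at which all coordinates of weight greater than $w^-$ vanish. This point is $p^-$.
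\end{proof}

\begin{lem} \label{vertex}
We have $\dim V^+ = 1$, and $p^+$ is a singular point of $X_0$.
\end{lem}
\begin{proof}
By Lemmas \ref{nofree} and \ref{section}, the point $p^+$ is singular for very general $p$. The rational map $p \mapsto p^+$ is therefore constant. Since $X_0$ spans $\pp V_1$, this forces $\dim V^+ = 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We replaced $L$ by an arbitrary sufficiently high power, so the splitting statement follows from Proposition \ref{weights}(1). It remains to establish (2) when $V_1$ has at least two weights.

By Lemma \ref{vertex}, the bundle $E_1$ has a unique summand $\O(w^+)$ of largest degree. Let $s \in R_1$ be the corresponding basis element. It is a section of $L \otimes f^*\O(-w^+)$ that is nonzero on every fiber. Let $D$ be its divisor, and let $B$ be the level zero part of $R[s^{-1}]$. Over the chart $x_i \neq 0$, the coordinate ring of $X \smallsetminus D$ is $B/(x_i - 1)B$.

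By Lemma \ref{central}, the algebra $B$ is generated over $A$ by the ratios $e_\beta/s$, where $e_\beta$ runs over the other basis elements of $R_1$. These ratios have degree $w^+ - w_\beta > 0$, so $B$ is positively graded. It is also flat over $A$, being a direct summand of a localization of $R$.

Again by Lemma \ref{central}, the quotient $\overline{B} := B/(x)B$ is the coordinate ring of the affine open subset $\{s \neq 0\}$ of $X_0$. This subset is therefore a weighted cone with vertex $p^+$. Its singular set is finite and $\Gm$-invariant, so it consists of the vertex alone. Since $X_0$ is a local complete intersection at the vertex, we can write
\[
\overline{B} = \cc[y_1, \ldots, y_{m+c}]/(\overline{\Phi}_1, \ldots, \overline{\Phi}_c),
\]
where $y_i$ has degree $a_i > 0$ and the $\overline{\Phi}_j$ are homogeneous.

Lift the $y_i$ to homogeneous elements of $B$. By the graded Nakayama lemma, the resulting map $A[y_1, \ldots, y_{m+c}] \to B$ is surjective. Let $I$ be its kernel. The flatness of $B$ gives $I/(x)I = (\overline{\Phi}_1, \ldots, \overline{\Phi}_c)$. A second application of the graded Nakayama lemma shows that $I$ is generated by homogeneous polynomials $\Phi_1, \ldots, \Phi_c$ with $\Phi_j(0,y) = \overline{\Phi}_j(y)$.

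Finally, $y_i$ is a section of $f^*\O(a_i)$ on $X \smallsetminus D$. The presentation of $B$ says that these sections embed $X \smallsetminus D$ in the total space of $\bigoplus \O(a_i)$ as the zero scheme of the $\Phi_j$.
\end{proof}

\section{Explicit Bounds and Examples} \label{boundsec}

We now return to the original polarization $L$ and estimate $v$ and $\alpha$.

\subsection{A fixed smooth fiber}

\begin{lem} \label{alphabound}
In the situation of Theorem \ref{fixed}, we have $\alpha \leq (j^m d + m)^2 - 1$.
\end{lem}
\begin{proof}
Fix $b \in \pp^n$ and set $N = h^0(X_b, L_b^j)$. By semicontinuity, $N$ is at least the value of $h^0$ on a general fiber. We first check that this general value is attained on $F$ up to the inequality we need, by arguing directly with the dimension of the image.

For any fiber $Y = X_{b'}$, let $Y'$ be the image of the rational map given by $|L_{b'}^j|$, and let $e = \dim Y'$. On a resolution of this map, write $jL_{b'} = M + C$, with $M$ base point free and $C$ effective. Both $M$ and the pullback of $L_{b'}$ are nef, and $Y'$ is nondegenerate. Hence
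\begin{equation} \label{degree}
h^0(Y, L_{b'}^j) - e \ \leq \ \deg Y' \ \leq \ M^e \cdot L_{b'}^{m-e} \ \leq \ j^e d.
\end{equation}
Thus, on any fiber with $h^0(L_{b'}^j) \geq j^{m-1}d + m$, we have $e = m$ and $h^0(L_{b'}^j) \leq j^m d + m$.

To apply this to $X_b$, we need the inequality $h^0(F, L_F^j) \geq j^{m-1}d + m$ to persist on the general fiber. This holds when $H^1(F, L_F^j) = 0$, because all sections then extend to nearby fibers. \emph{We include this vanishing among the conditions on $j$ in Theorem \ref{fixed}.} Both conditions depend only on $(F, L_F)$ and hold for all $j \gg 0$.

With this choice, $j^{m-1}d + m \leq N \leq j^m d + m$, and the map given by $|L_b^j|$ is generically finite. The homomorphism $\Aut(X_b, L_b) \to \PGL_N$ therefore has finite kernel, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}, with $j$ chosen so that also $H^1(F, L_F^j) = 0$]
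The Kuranishi space of the pair $(F, L_F)$ has dimension at most $h^1(F, T_F) + h^1(F, \O_F)$. Near $F$, the family is pulled back from this space, so $v$ satisfies the same bound. Together with Lemma \ref{alphabound}, this gives $n \geq v + \alpha + 2$, and Theorem \ref{main} applies.

Suppose that we are in case (2). For $x \in \cc^{n+1}$, let $Y_x = \{y : \Phi_1(x,y) = \cdots = \Phi_c(x,y) = 0\}$. The weighted action of $t \in \Gm$ takes $Y_x$ isomorphically to $Y_{tx}$. In particular, $F \smallsetminus D \cong Y_x$ for some $x$ arbitrarily close to $0$. Set $a = \prod a_i$ and $\rho(y) = \sum |y_i|^{2a/a_i}$. The cone $Y_0$ is smooth along the compact sphere $\rho = 1$ and transverse to it. The same is then true of $Y_x$ for all small $x$. Rescaling by $0 < t \leq 1$, we see that such a $Y_x$ is transverse to every sphere $\rho = r$ with $r \geq 1$.

Hence $F \smallsetminus D$ deformation retracts onto $Y_x \cap \{\rho \leq 1\}$, which is the Milnor fiber of $Y_0$. By Hamm's theorem \cite{Hamm}, the Milnor fiber of an $m$-dimensional isolated complete intersection singularity is $(m-1)$-connected. The map $\pi_1(F \smallsetminus D) \to \pi_1(F)$ is surjective, and $H^0(F, \Omega_F^p)$ injects into $H^p(F \smallsetminus D, \cc)$ by \cite[Section 3.2]{D}. The last assertion follows.
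\end{proof}

\subsection{Families of curves}

\begin{lem} \label{curveaut}
If $C$ is an integral projective Gorenstein curve of arithmetic genus $g \geq 2$, then $\dim \Aut(C) \leq 1$.
\end{lem}
\begin{proof}
Suppose that $\dim \Aut(C) \geq 2$. Then $C$ is singular, and the identity component of $\Aut(C)$ acts faithfully on the normalization, fixing the points over the singularities. Hence the normalization is $\pp^1$, there is only one such point, say $t = 0$, and the group is its full stabilizer. The local ring at the singular point is thus preserved by $t^2\partial_t$. It follows that the set of nonzero elements of its value semigroup is closed under adding $1$, so the semigroup is $\{0, g+1, g+2, \ldots\}$. The conductor of this semigroup is $g+1$. For a Gorenstein singularity the conductor is $2g$, so $g = 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Take $L = \omega_f$. Then $v \leq 3g - 3$, and $\alpha \leq 1$ by Lemma \ref{curveaut}. Thus Theorem \ref{main} applies, and we are in case (2). We use the notation of Section \ref{eqsec}. The group $\Gm$ has a dense orbit on the curve $X_0$, so each weight space of $V_1$ has dimension at most $1$. Lemma \ref{section} then provides a section $\sigma$, which lies in $D$ and in the smooth locus of $f$.

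The ring $\overline{B}$ is a one-dimensional positively graded domain. After rescaling the grading, it is $\cc[\Gamma]$ for a numerical semigroup $\Gamma$. Since $B$ is flat and positively graded, it is free over $A$. Hence, for every $b$, the ring $\O(X_b \smallsetminus D)$ has an increasing filtration by degree whose associated graded ring is $\cc[\Gamma]$. As $\cc[\Gamma]$ is a domain, the negative of the degree extends to a valuation $\nu$ of $\cc(X_b)$ with value group $\zz$. This valuation is negative on every nonconstant element of $\O(X_b \smallsetminus D)$.

By Riemann--Roch, there is a nonconstant function on $X_b$ that is regular away from $\sigma(b)$. Therefore $\nu = \mathrm{ord}_{\sigma(b)}$. If $D \cap X_b$ contained another point, Riemann--Roch would likewise give a nonconstant element of $\O(X_b \smallsetminus D)$ that is regular at $\sigma(b)$, which is impossible. Hence $D$ is supported on $\sigma$, and the Weierstrass semigroup of $(X_b, \sigma(b))$ is $\Gamma$.

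The complete intersection $\cc[\Gamma]$ is Gorenstein, so $\Gamma$ is symmetric. In other words, $2g - 1$ is a gap, which on a smooth fiber means that $(2g-2)\sigma(b)$ is canonical.
\end{proof}

\subsection{Two examples}

\begin{example}[The converse] \label{converse}
Let $\overline{\Phi}_1, \ldots, \overline{\Phi}_c$ be weighted homogeneous polynomials in $y_1, \ldots, y_{m+c}$ that define an irreducible $m$-dimensional cone with an isolated singularity. For any $n$, let $\Phi_j$ be the sum of $\overline{\Phi}_j$ and a general element of the same degree in the ideal $(x) \subset A[y]$. By Bertini's theorem, the zero scheme $X^\circ$ of the $\Phi_j$ in the total space of $\bigoplus \O(a_i)$ is smooth. Its fibers are integral, since they degenerate to the given cone.

Introduce a fiber coordinate $z$ of weight $1$, and compactify $X^\circ$ in a weighted projective bundle by the equations $\Phi_j(zx, y) = 0$. At points with $z = 0$ and $y \neq 0$, these equations have independent differentials in $y$. Near $z = 0$, the compactified family is therefore locally analytically the product of the base with a quotient singularity. A functorial resolution of singularities gives a fibration $X \to \pp^n$ that is smooth along $X \smallsetminus X^\circ$. The singular locus of each fiber is then both complete and affine, hence finite.

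For instance, if all $a_i = 1$, no resolution is needed. The smooth fibers are complete intersections in $\pp^{m+c}$, and they are not uniruled when $\sum \deg \overline{\Phi}_j > m + c$.
\end{example}

\begin{example}[Fibers singular along curves] \label{rank2}
Let $W$ be any rank $2$ bundle on $\pp^n$, and set $E = \O(-a)^{\oplus 2} \oplus W$ with $a \gg 0$. Let $y_1, y_2$ be the coordinates on $\pp E$ given by the first two summands. Define $X \subset \pp E$ by a section of $(\Sym^5 E)(5a)$ of the form
\[
y_1^5 + y_2^5 + (\text{general terms involving } W).
\]
The fibers of $f: X \to \pp^n$ are quintic surfaces. Each meets the line on which the coordinates from $W$ vanish transversally, so its singular locus has dimension at most $1$. Bertini's theorem shows that $X$ is smooth. The numbers $v$ and $\alpha$ are bounded independently of $n$ and $W$.

Because the equation is monic in $y_1$, a twist of $W$ is a direct summand of $f_*\O_X(k)$ for every $k \geq 1$. Thus, if the splitting statement of Theorem \ref{main} held for such fibrations, every rank $2$ bundle on $\pp^n$ would split for $n \gg 0$, as claimed in Remark \ref{border}.
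\end{example}

\end{document}
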